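\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}

\title[Haag Duality and the Center of Local Algebras]{Haag Duality does not Imply \\ that Local Algebras are Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}
\newtheorem{Step}[Def]{Step}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\scH}{\mathscr{H}}
\newcommand{\scG}{\mathscr{G}}
\newcommand{\scS}{\mathscr{S}}
\newcommand{\scU}{\mathscr{U}}
\newcommand{\scC}{\mathscr{C}}
\newcommand{\scN}{\mathscr{N}}
\newcommand{\scV}{\mathscr{V}}
\newcommand{\scR}{\mathscr{R}}
\newcommand{\Fock}{\mathscr{F}}
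\newcommand{\Lin}{\mathrm{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\V}[1]{\mathbf{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
It is shown that the von Neumann algebra of a double cone can have a non-trivial center even if Haag duality holds.
For any countable set of radii, a Poincar\'e covariant net in four-dimensional Minkowski space is constructed.
It has a unique vacuum and a mass gap, and it satisfies weak additivity, the time slice axiom and Haag duality for all double cones.
For every double cone with one of the given radii, a non-trivial Weyl operator is localized both in the double cone and in its spacelike complement.
Duality is obtained from a general extension theorem for local systems of one-particle vectors.
The mass shell of the model has infinite multiplicity.
\end{abstract}

\maketitle
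\tableofcontents

\section{Introduction}
In algebraic quantum field theory, a model is described by the von Neumann algebras~$\A(O)$ generated by the observables in bounded spacetime regions~$O$ (see the textbook~\cite{haag}). The basic regions are the double cones. Their algebras are commonly assumed to be \emph{factors}, meaning that
\[ \A(O) \cap \A(O)' = \C\,1 \:. \]
Whether this property follows from the axioms is a question which goes back to the first studies of local algebras by Haag and Schroer~\cite{haag-schroer}, Kadison~\cite{kadison} and Guenin and Misra~\cite{guenin-misra} (see also~\cite{borchers} and the survey~\cite{yngvason-role}).

The factor property is known for the free scalar field~\cite{araki64}, for wedge regions~\cite{driessler} and for conformal theories~\cite{bgl}. In general, under assumptions on the phase space and on the short distance behavior, Buchholz, D'Antoni and Fredenhagen~\cite{bdf} showed that~$\A(O)$ is the tensor product of the hyperfinite factor of type~$\mathrm{III}_1$ with the center of~$\A(O)$. Their theorem leaves the center undetermined (cf.~\cite[Section~3]{buchholz}). It is expected to be trivial~\cite{buchholz-haag, chmp}.

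The usual reason for this expectation involves \emph{Haag duality}, i.e.\ the relation
\[ \A(O)' = \A(O') \:, \]
where~$O'$ is the spacelike complement. If duality holds, then a central element is localized both in~$O$ and in~$O'$. One concludes that it should live on the two-sphere separating these regions, and that such a surface is too thin to carry an operator (see for example~\cite[Section~3.5]{casini-huerta}). A rigorous result in this direction is due to Landau~\cite{landau}: two double cones with disjoint closures have no non-trivial observable in common. Kuckert~\cite{kuckert} extended this result to a double cone and finitely many wedges.

Our purpose is to show that the expectation cannot be derived from the general axioms, even if Haag duality is included. Given a mass~$m>0$ and a countable set of radii, we construct a net in four-dimensional Minkowski space with these properties (see Theorem~\ref{thmmain}):
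\begin{itemize}[leftmargin=2.5em]
\item[(i)] The net is Poincar\'e covariant, with positive energy, a unique vacuum and mass gap~$m$. It is weakly additive, and thus has the Reeh--Schlieder property. It satisfies the time slice axiom, and Haag duality holds for every double cone.
\item[(ii)] If the radius of~$O$ belongs to the given set, then
\[ \A(O) \cap \A(O') \neq \C\,1 \:. \]
\end{itemize}
We know of no earlier example of a Poincar\'e covariant Haag dual vacuum net in which the algebra of a double cone fails to be a factor. Our model has infinitely many particle species of mass~$m$. We do not claim that it is additive, or that it has the split property or the Bisognano--Wichmann property (see Section~\ref{secoutlook}).

The net is obtained by second quantization. Following an idea of Streater~\cite{streater} and of Oksak and Todorov~\cite{oksak-todorov}, we give the particles an internal variable which carries a unitary representation of the Lorentz group, in our case the regular representation. The construction has two independent parts.

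One part produces the central element. We choose a one-particle vector~$\xi$ and declare it to be localized in~$O$. We then approximate~$\xi$ in norm by finite sums of vectors which are declared to be localized in double cones inside~$O'$. The task is to make these declarations consistent with locality for all Poincar\'e transforms of the vectors. We do so by cutting a commutator function into pieces (see Proposition~\ref{prplocal}).

The other part establishes duality. The standard method is to pass to Roberts' dual net~$O \mapsto \A(O')'$ (see~\cite[Section~III.4]{haag}), but the dual net need not be local~\cite{yngvason-note}. We therefore enlarge the one-particle space step by step. In each step, a vector of the dual net is made local by adding a component in the new summand. The norms of these components are controlled independently of the step. Hence they tend weakly to zero, and in the limit the dual net becomes local (see Theorem~\ref{thmextension}).

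Section~\ref{secprelim} introduces the setting and the one-particle space. The extension theorem is proved in Section~\ref{secsystems}, and the vector~$\xi$ is constructed in Section~\ref{secvector}. In Section~\ref{seccenter} the two parts are combined. Section~\ref{secoutlook} discusses what remains open. Two longer verifications are deferred to the appendices.

\section{Preliminaries} \label{secprelim}

\subsection{Basics on Nets of Local Algebras}
We write the points of Minkowski space as~$x=(x^0,\V{x})$ and use the signature~$(+,-,-,-)$. The open forward light cone is denoted by~$V_+$, and~$e_0:=(1,\V{0})$. Norms~$|x|$ and diameters refer to the Euclidean metric of~$\R^4$. Two points are \emph{causally related} if~$(x-y)^2 \geq 0$. Two sets are \emph{spacelike separated} if no point of one set is causally related to a point of the other.

A \emph{double cone} is a set~$O=(a+V_+) \cap (b-V_+)$ with tips satisfying~$b-a \in V_+$. Its \emph{radius} is~$\frac{1}{2}\sqrt{(b-a)^2}$. We denote by~$O'$ the set of all points spacelike separated from~$\overline{O}$. Closures of double cones are called \emph{closed double cones} and are denoted by the letter~$S$.

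Let~$L$ be the proper orthochronous Lorentz group and~$G=\R^4 \rtimes L$ the Poincar\'e group. An element~$g=(x,\Lambda)$ acts by~$gz=x+\Lambda z$. The group~$G$ acts transitively on the double cones of a given radius.

Suppose that to every double cone~$O$ we have associated a von Neumann algebra~$\A(O)$ on a Hilbert space~$\Fock$. For any other open set~$R$, we let~$\A(R)$ be the von Neumann algebra generated by all~$\A(O)$ with~$O \subset R$.

\begin{Def} \label{defnet}
The family~$\A$ is a {\bf{Haag dual vacuum net}} if it satisfies these conditions:
\begin{itemize}[leftmargin=2.5em]
\item[{\rm{(i)}}] Isotony: $\A(O_1) \subset \A(O_2)$ if~$O_1 \subset O_2$.
\item[{\rm{(ii)}}] Covariance: There is a strongly continuous unitary representation~$\mathrm{U}$ of~$G$ on~$\Fock$ with~$\mathrm{U}(g)\,\A(O)\,\mathrm{U}(g)^*=\A(gO)$.
\item[{\rm{(iii)}}] Spectrum condition: The energy-momentum spectrum lies in~$\overline{V_+}$. The translation invariant vectors are the multiples of a Poincar\'e invariant unit vector~$\Omega$.
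\item[{\rm{(iv)}}] Weak additivity: For every~$O$, the algebras~$\A(O+x)$ with~$x \in \R^4$ generate the algebra~$\Lin(\Fock)$ of all bounded operators.
\item[{\rm{(v)}}] Time slice axiom: $\A(\{|x^0|<\tau\})=\Lin(\Fock)$ for every~$\tau>0$.
\item[{\rm{(vi)}}] Haag duality: $\A(O)'=\A(O')$ for every~$O$.
\end{itemize}
\end{Def}

Locality is contained in~(vi). By the Reeh--Schlieder theorem, $\Omega$ is cyclic and separating for every~$\A(O)$.

Let~$H$ be a complex Hilbert space, with scalar product anti-linear in the first argument. We set~$\sigma(v,w):=\im \la v|w \ra$. Let~$\Fock$ be the bosonic Fock space over~$H$, with Weyl operators~$\mathrm{W}(v)$. For a closed real subspace~$K \subset H$ we define
\[ K' := \{ v \in H \:|\: \sigma(v,K)=0 \} \:, \qquad \scR(K) := \{ \mathrm{W}(v) \:|\: v \in K \}'' \:. \]
Then~$K''=K$. We shall use the following result of Araki~\cite{araki63}.

\begin{Thm} \label{thmaraki}
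For every closed real subspace~$K$ one has~$\scR(K)'=\scR(K')$. In particular, $\scR(H)=\Lin(\Fock)$. If~$K$ is the closed real span of a family of closed real subspaces~$K_i$, then~$\scR(K)$ is generated by the algebras~$\scR(K_i)$.
\end{Thm}

\subsection{The One-Particle Space}
We fix~$m>0$. On the upper mass shell, whose points are~$p=(\omega,\V{p})$ with~$\omega=\sqrt{\V{p}^2+m^2}$, we use the invariant measure~$d\mu=(2\pi)^{-3}\,\omega^{-1}\, d^3\V{p}$. The group~$L$ is unimodular and acts transitively on the mass shell with compact stabilizers. We can therefore normalize its Haar measure such that
\begin{equation} \label{haar}
\int_L \varphi(\Lambda^{-1}p)\: d\Lambda = \int \varphi\: d\mu \qquad \text{for all~$p$ and all measurable~$\varphi \geq 0$}\:.
\end{equation}
On~$G$ we use the Haar measure~$dg=d^4x\, d\Lambda$. We set
\[ \scH := L^2\big(d\mu(p)\, d\Lambda\big) \:, \qquad \big(U(x,\Lambda)\Psi\big)(p,\Lambda') := e^{ip\cdot x}\, \Psi(\Lambda^{-1}p,\Lambda^{-1}\Lambda') \:. \]
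This is a strongly continuous unitary representation of~$G$ of mass~$m$. A \emph{multiple of}~$\scH$ is a finite or countable direct sum of copies of~$\scH$, on which~$U$ acts componentwise. An \emph{intertwiner} is a bounded complex-linear map between two multiples which commutes with~$U$.

For~$f \in C^\infty_0(G,\C)$ we set
\[ U(f) := \int_G f(g)\, U(g)\, dg \:, \qquad \hat{f}(p,\Lambda) := \int_{\R^4} f(x,\Lambda)\, e^{ip\cdot x}\, d^4x \:. \]
Then~$\hat{f} \in \scH$, and~$U(g)\hat{f}$ is the transform of~$f(g^{-1}\,\cdot\,)$. Moreover,
\begin{equation} \label{Uf}
\big(U(f)\Psi\big)(p,\Lambda') = \int_L \hat{f}(p,\Lambda)\, \Psi(\Lambda^{-1}p,\Lambda^{-1}\Lambda')\: d\Lambda \:.
\end{equation}

\begin{Def}
A vector in a multiple of~$\scH$ is a {\bf{test vector}} if it has finitely many non-zero components, each of the form~$\hat{f}$ with~$f \in C^\infty_0(G,\R)$. A vector is {\bf{carried}} by the compact set~$C \subset G$ if, for every neighborhood of~$C$, each component is a limit of vectors~$\hat{f}$ with~$f$ real and supported in this neighborhood.
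\end{Def}

Just as for the free scalar field, the test vectors are dense. If~$\Psi$ is carried by~$C$ and~$f$ is real, then~$U(f)\Psi$ is carried by~$(\supp f)\,C$.

We write~$g \sim g'$ if the two group elements have the same Lorentz part and causally related translation parts. This relation is closed, and it is invariant under left and right multiplication. We will use repeatedly that
\begin{equation} \label{sim}
g \sim g' \quad \Longrightarrow \quad \text{$gz$ and~$g'z$ are causally related for every~$z \in \R^4$}\:.
\end{equation}
For compact~$C \subset G$ we introduce the closed set~$J(C):=\{g \:|\: g \sim c \text{ for some } c \in C\}$.

\begin{Lemma} \label{lemmasupport}
Let~$\Psi_1$ and~$\Psi_2$ be carried by~$C_1$ and~$C_2$, respectively. If~$\sigma(\Psi_1,U(g)\Psi_2) \neq 0$, then~$c_1 \sim g c_2$ for some~$c_1 \in C_1$ and~$c_2 \in C_2$. Equivalently, $g \in J(C_1 C_2^{-1})$.
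\end{Lemma}
\begin{proof}
For real test functions,
\[ \sigma(\hat{f}_1,\hat{f}_2) = \int_L d\Lambda \iint f_1(x,\Lambda)\, f_2(y,\Lambda)\, \Delta(y-x)\: d^4x\, d^4y \:, \]
where the Pauli--Jordan distribution~$\Delta(x)=\int \sin(p\cdot x)\, d\mu(p)$ vanishes for spacelike~$x$. If no element of~$C_1$ is related to an element of~$gC_2$, then by compactness the same is true for neighborhoods of these sets. The claim follows by approximation.
\end{proof}

The next estimate is our reason for choosing the regular representation.

\begin{Lemma} \label{lemmaT}
Let~$\eta$ be any vector in a multiple~$H$ of~$\scH$. Then there is a unique intertwiner~$T_\eta : \scH \rightarrow H$ with
\[ T_\eta \hat{f} = U(f)\,\eta \qquad \text{for all~$f \in C^\infty_0(G,\C)$}\:. \]
It depends linearly on~$\eta$, and~$\|T_\eta\| \leq \|\eta\|$.
\end{Lemma}
\begin{proof}
We regard~$\eta$ as a function of~$p$ with values in a multiple of~$L^2(L)$. By~\eqref{Uf}, the Schwarz inequality and~\eqref{haar},
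\[ \big\| \big(U(f)\eta\big)(p) \big\|^2 \leq \Big( \int_L |\hat{f}(p,\Lambda)|\: \|\eta(\Lambda^{-1}p)\|\: d\Lambda \Big)^2 \leq \|\eta\|^2 \int_L |\hat{f}(p,\Lambda)|^2\: d\Lambda \:. \]
Integrating over~$p$ gives~$\|U(f)\eta\| \leq \|\eta\|\,\|\hat{f}\|$. Hence~$T_\eta$ is well-defined and bounded on a dense subspace. It commutes with~$U$ because~$U(g)\,U(f)=U(f(g^{-1}\,\cdot\,))$.
\end{proof}

\subsection{Commutator Functions}
Let~$\scS$ be the space of smooth real functions~$F(x,\Lambda)$ on~$G$ which solve the Klein--Gordon equation~$(\Box_x+m^2)F=0$ and whose Cauchy data at~$x^0=0$ have compact support in~$\R^3 \times L$. We denote the support of the Cauchy data by~$C(F)$ and regard it as a compact subset of~$G$. By finite propagation speed,
\begin{equation} \label{finitespeed}
\supp F \subset J\big(C(F)\big) \:.
\end{equation}
Applying a partition of unity to the Cauchy data, we can write any~$F \in \scS$ as a finite sum of functions~$F_i \in \scS$ for which the sets~$C(F_i) \subset C(F)$ are as small as we like.

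If~$v$ is a test vector and~$\Psi$ is carried by a compact set, then the commutator function~$g \mapsto \sigma(v,U(g)\Psi)$ belongs to~$\scS$. Indeed, it is smooth because~$v$ is a smooth vector, it solves the Klein--Gordon equation because~$U$ has mass~$m$, and Lemma~\ref{lemmasupport} controls its support. Conversely, we need to realize a given~$F \in \scS$ as a commutator function, with bounds on the norms.

We fix~$\chi \in C^\infty_0(\R^3,\R)$ with~$\chi=1$ near the origin. For~$F \in \scS$ and~$\delta>0$, let~$F^\delta \in \scS$ be the function whose Cauchy data are those of~$F$ multiplied by~$\chi(\V{x}/\delta)$.

\begin{Prp} \label{prpfactor}
Let~$\scU$ be a compact neighborhood of the identity in~$G$. Then there are~$\delta_0,c>0$ and, for every~$\delta \in (0,\delta_0]$, a vector~$\rho_\delta \in \scH^{128}$ and a real-linear map~$\Theta_\delta : \scS \rightarrow \scH^{128}$ such that:
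\begin{itemize}[leftmargin=2.5em]
\item[{\rm{(i)}}] $\Theta_\delta F$ is a test vector carried by~$C(F)$, and
\[ \sigma\big(\Theta_\delta F,\, U(g)\rho_\delta\big) = F(g) \qquad \text{for all~$g \in G$}\:. \]
\item[{\rm{(ii)}}] The components of~$\rho_\delta$ are real-valued functions. The vector~$\rho_\delta$ is carried by~$\scU$, and~$U(f)\rho_\delta$ is a test vector for every~$f \in C^\infty_0(G,\R)$.
\item[{\rm{(iii)}}] $\|\rho_\delta\| \leq c\,\delta^{-1}$.
\item[{\rm{(iv)}}] If~$F(0,\Lambda)=0$ for all~$\Lambda$, then~$\|\Theta_\delta F^\delta\| \leq c(F)\,\delta^2$, with~$c(F)$ independent of~$\delta$.
\end{itemize}
\end{Prp}

We prove this proposition in Appendix~\ref{apptechnical}. The point of~(iii) and~(iv) is that the product of the two norms tends to zero with~$\delta$.

\section{Local Systems and their Haag Dual Extensions} \label{secsystems}

\subsection{Definition of Local Systems}
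We describe a net by listing vectors together with the regions in which they are declared to be localized. These regions need not be related to the sets which carry the vectors.

\begin{Def} \label{defsystem}
Let~$H$ be a multiple of~$\scH$, and let~$\scG$ be a set of pairs~$(a,S_a)$ consisting of a vector~$a \in H$ and a closed double cone~$S_a$. We call~$a$ a {\bf{generator}} and~$S_a$ its {\bf{shape}}. The {\bf{dual space}} of a closed double cone~$S$ is
\[ D(S) := \left\{ v \in H \:\left|\: \begin{array}{l} \sigma(v,U(g)a)=0 \text{ for all~$(a,S_a) \in \scG$ and~$g \in G$} \\ \text{such that~$gS_a$ is spacelike separated from~$S$} \end{array} \right. \right\} . \]
The pair~$(H,\scG)$ is a {\bf{local system}} if~$a \in D(S_a)$ for all~$(a,S_a) \in \scG$. A local system is {\bf{regular}} if for every~$\varepsilon>0$, the spaces~$D(S)$ with~$S$ of diameter less than~$\varepsilon$ span a dense real subspace of~$H$. An {\bf{extension}} is a local system~$(H \oplus \tilde{H},\tilde{\scG})$ with~$\tilde{\scG} \supset \scG$, where~$\tilde{H}$ is again a multiple of~$\scH$.
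\end{Def}

The dual spaces are closed real subspaces. They increase with~$S$ and satisfy~$U(g)D(S)=D(gS)$. Consequently, for~$f \in C^\infty_0(G,\R)$,
\begin{equation} \label{smear}
U(f)\,D(S_1) \subset D(S) \qquad \text{if~$(\supp f)\,S_1 \subset S$}\:.
\end{equation}
Locality means that for any two generators~$a$ and~$b$,
\begin{equation} \label{local}
\sigma(a,U(g)b) \neq 0 \quad \Longrightarrow \quad \text{$S_a$ and~$gS_b$ are not spacelike separated}\:.
\end{equation}
Replacing~$g$ by~$g^{-1}$, one sees that this condition is symmetric in~$a$ and~$b$.

\subsection{Adding Generators}
A vector of a dual space cannot simply be added to~$\scG$, because it need not satisfy~\eqref{local} with itself. We correct this by a dilation, using the familiar defect operator.

\begin{Prp} \label{prpadd}
Let~$(H,\scG)$ be a regular local system. Let~$\eta_j \in D(S_j)$ for~$j=1,\ldots,n$, where~$S_j \cap S_{j+1} \neq \varnothing$ for~$j<n$, and set~$\eta:=\eta_1+\cdots+\eta_n$. Then there are a regular extension~$(H \oplus \scH^n,\tilde{\scG})$ and intertwiners~$V_j : \scH \rightarrow H \oplus \scH^n$ such that for all~$f \in C^\infty_0(G,\R)$:
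\begin{itemize}[leftmargin=2.5em]
\item[{\rm{(i)}}] $(V_j\hat{f},S) \in \tilde{\scG}$ whenever~$(\supp f)\,S_j \subset S$.
\item[{\rm{(ii)}}] $\sum_j V_j\hat{f} = U(f)\eta \oplus w$, where~$\|w\|^2 \leq (2\|\eta\|^2+1)\, \|\hat{f}\|^2$.
\end{itemize}
\end{Prp}
\begin{proof}
Using Lemma~\ref{lemmaT}, we define~$T:\scH^n \rightarrow H$ by~$Tu:=\sum_j T_{\eta_j}u_j$. Summation by parts gives
\[ Tu = T_\eta u_1 + \sum_{j=2}^n T_{\eta_j+\cdots+\eta_n}(u_j-u_{j-1}) \:. \]
With~$M:=\sum_j \|\eta_j\|$, it follows that
\[ \|Tu\|^2 \leq 2\|\eta\|^2\, \|u_1\|^2 + 2nM^2 \sum_{j=2}^n \|u_j-u_{j-1}\|^2 \:. \]
Let~$N$ be the real symmetric tridiagonal matrix, acting on~$\scH^n$, which is defined by
\[ \la u|Nu \ra = \big(2\|\eta\|^2+1\big)\, \|u_1\|^2 + \big(2nM^2+1\big) \sum_{j=2}^n \|u_j-u_{j-1}\|^2 \:. \]
Then~$N-T^*T$ is bounded from below by a positive constant. Hence~$Z:=(N-T^*T)^{1/2}$ is an invertible intertwiner. We set~$Vu:=Tu \oplus Zu$, so that~$V^*V=N$, and we let~$V_j$ be the restriction of~$V$ to the $j^\text{th}$ summand. We define~$\tilde{\scG}$ by adding the pairs in~(i) to~$\scG$. Choosing~$u=(\hat{f},\ldots,\hat{f})$ and using~$\|Zu\|^2 \leq \la u|Nu \ra$, we obtain~(ii).

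Next we check~\eqref{local}. For a new generator~$V_j\hat{f}$ and an old one, only the component~$U(f)\eta_j$ in~$H$ contributes, and~\eqref{smear} applies. For two new generators,
\[ \sigma\big(V_j\hat{f}_1,\, U(g)V_k\hat{f}_2\big) = N_{jk}\: \sigma\big(\hat{f}_1,U(g)\hat{f}_2\big) \:. \]
Suppose that this is non-zero. Then~$|j-k| \leq 1$, so that there is a point~$z \in S_j \cap S_k$. By Lemma~\ref{lemmasupport} and~\eqref{sim}, there are~$c_i \in \supp f_i$ such that~$c_1z$ and~$gc_2z$ are causally related. The points~$c_1z$ and~$c_2z$ lie in the shapes of the two generators, which proves~\eqref{local}.

It remains to prove regularity. Denote the new dual spaces by~$\tilde{D}(S)$. The operator
\[ Q(v \oplus u) := v \oplus (T^*v+Zu) = v \oplus V^*(v \oplus u) \]
is an invertible intertwiner of~$H \oplus \scH^n$. If~$v \in D(S)$, then~$Q^{-1}(v \oplus 0)$ has the component~$v$ in~$H$ and is orthogonal to the range of~$V$. Thus it lies in~$\tilde{D}(S)$. Now choose points~$z_j \in S_j$. Let~$u \in \scH^n$ have only one non-zero component~$u_j=\hat{f}$, where~$f$ is real and~$(\supp f)\,z_j \subset S$. Then~$Q^{-1}(0 \oplus u)$ is orthogonal to~$H$, and
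\[ \sigma\big(Q^{-1}(0 \oplus u),\, U(g)V_k\hat{f}_2\big) = \delta_{jk}\: \sigma\big(\hat{f},U(g)\hat{f}_2\big) \:. \]
The argument of the previous paragraph, with~$z=z_j$, shows that~$Q^{-1}(0 \oplus u) \in \tilde{D}(S)$. Let~$S$ range over the closed double cones of diameter less than~$\varepsilon$. The above vectors~$v$ span a dense subspace of~$H$ by assumption, and the above vectors~$u$ span all test vectors of~$\scH^n$ by a partition of unity. Since~$Q$ is invertible, the extension is regular.
\end{proof}

\subsection{The Haag Dual Net}
The bound in Proposition~\ref{prpadd}~(ii) does not depend on the system being extended. This allows us to iterate. The idea of dilating repeatedly until a maximality property is reached is known from the theory of operator algebras (see for example~\cite{dritschel-mccullough}).

\begin{Thm} \label{thmextension}
Every regular local system has a regular extension in which
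\begin{equation} \label{duallocal}
\sigma\big(D(S_1),D(S_2)\big)=0 \qquad \text{whenever~$S_1$ and~$S_2$ are spacelike separated}\:.
\end{equation}
\end{Thm}
\begin{proof}
Let~$(H_0,\scG_0)$ be the given system, and set~$H:=H_0 \oplus \scH \oplus \scH \oplus \cdots$. We choose a countable dense set~$X \subset H$ of vectors having only finitely many non-zero components outside~$H_0$. A \emph{task} is either a pair~$(v,S)$, where~$v \in X$ and~$S$ has rational tips, or a pair~$(v,\varepsilon)$, where~$v \in X$ and~$\varepsilon>0$ is rational. We fix a sequence in which every task occurs infinitely often.

We construct regular local systems~$(H_k,\scG_k)$ inductively and denote their dual spaces by~$D_k(S)$. The system~$(H_{k+1},\scG_{k+1})$ is obtained from~$(H_k,\scG_k)$ by Proposition~\ref{prpadd}, using the next~$n$ copies of~$\scH$ in~$H$. The data are chosen according to the $k^\text{th}$ task:
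\begin{itemize}[leftmargin=2.5em]
\item[(a)] If the task is~$(v,S)$ with~$v \in H_k$, we take~$n=1$ and~$S_1=S$. We let~$\eta_1$ be the point of~$D_k(S)$ closest to~$v$.
\item[(b)] If the task is~$(v,\varepsilon)$ with~$v \in H_k$, we use regularity to choose~$\eta_j \in D_k(S_j)$ such that the~$S_j$ have diameter less than~$\varepsilon$ and~$\|v-\sum_j \eta_j\|<1/(k+1)$. By inserting further small double cones with~$\eta_j=0$, we arrange that consecutive ones intersect.
\item[(c)] If~$v \notin H_k$, we take~$n=1$, $\eta_1=0$ and any~$S_1$.
\end{itemize}
The union of the~$H_k$ is dense in~$H$. Setting~$\scG:=\bigcup_k \scG_k$, we obtain a local system~$(H,\scG)$, because~\eqref{local} involves only two generators at a time.

Let~$\eta^{(k)}$ and~$w^{(k)}(f)$ be the vectors~$\eta$ and~$w$ of Proposition~\ref{prpadd} in the $k^\text{th}$ step. The vector~$w^{(k)}(f)$ is orthogonal to~$H_k$, and its norm is bounded in terms of~$f$ and~$\|\eta^{(k)}\|$. Therefore, along any sequence of steps~$k \rightarrow \infty$ and for fixed~$f$,
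\begin{equation} \label{weak}
\eta^{(k)} \rightarrow \psi \quad \Longrightarrow \quad U(f)\eta^{(k)} + w^{(k)}(f) \rightarrow U(f)\psi \quad \text{weakly}\:.
\end{equation}

We now prove~\eqref{duallocal}. Let~$\psi \in D(S_1)$ and~$\psi' \in D(S_2)$. After enlarging~$S_1$ slightly, we may assume that it has rational tips. Let~$P_k$ be the orthogonal projection onto~$H_k$. It commutes with~$U$, and thus~$P_k\psi \in D_k(S_1)$. If the $k^\text{th}$ task is~$(v,S_1)$ with~$v \in H_k$, then
\[ \|\eta^{(k)}-v\| \leq \|P_k\psi-v\| \leq \|\psi-v\| \:. \]
Hence there is a sequence of such steps~$k \rightarrow \infty$ along which~$\eta^{(k)} \rightarrow \psi$. Let~$f$ be real and supported so close to the identity that~$(\supp f)\,S_1$ lies in a closed double cone~$S$ spacelike separated from~$S_2$. Then~$U(f)\eta^{(k)}+w^{(k)}(f)$ is a generator of shape~$S$, so that it is $\sigma$-orthogonal to~$\psi'$. By~\eqref{weak}, we get~$\sigma(U(f)\psi,\psi')=0$. Letting~$f$ run through a Dirac sequence gives~$\sigma(\psi,\psi')=0$.

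Finally, we prove regularity. Fix a task~$(v,\varepsilon)$, and let~$\scV$ be the closed real span of the spaces~$D(S)$ with~$S$ of diameter less than~$2\varepsilon$. Let~$f$ be real and supported in the set where the Euclidean operator norm of~$\Lambda$ is less than two. Consider a step of type~(b) for this task. Every~$g \in \supp f$ has a neighborhood which maps~$S_j$ into a closed double cone of diameter less than~$2\varepsilon$. Decomposing~$f$ by a partition of unity, we find that~$V_j\hat{f}$ is a finite sum of generators with such shapes. Hence~$U(f)\eta^{(k)}+w^{(k)}(f) \in \scV$. Along these steps, $\eta^{(k)} \rightarrow v$. Since~$\scV$ is weakly closed, \eqref{weak} yields~$U(f)v \in \scV$, and a Dirac sequence gives~$v \in \scV$. As~$X$ is dense, $\scV=H$.
\end{proof}

\begin{Thm} \label{thmnet}
Let~$(H,\scG)$ be a regular local system satisfying~\eqref{duallocal}. Then the algebras
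\[ \A(O) := \scR\big(D(\overline{O})\big) \]
on the Fock space over~$H$ form a Haag dual vacuum net with mass gap~$m$.
\end{Thm}
\begin{proof}
We let~$\mathrm{U}$ be the second quantization of~$U$ and~$\Omega$ the Fock vacuum. Conditions~(i)--(iii) of Definition~\ref{defnet} and the mass gap are then clear. Every closed double cone of sufficiently small diameter lies in a translate of a given~$O$. Thus~(iv) follows from regularity and Theorem~\ref{thmaraki}.

For~(v), let~$v$ be $\sigma$-orthogonal to~$D(\overline{O})$ for all~$O \subset \{|x^0|<\tau\}$. Let~$\eta \in D(S)$, where~$S$ has diameter less than~$\tau$. The function~$x \mapsto \sigma(v,U(x,1)\eta)$ is a bounded continuous weak solution of the Klein--Gordon equation which vanishes in an open time strip. Hence it vanishes identically, and~$\sigma(v,\eta)=0$. Regularity implies that~$v=0$, and Theorem~\ref{thmaraki} gives~(v).

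For~(vi), let~$K$ be the closed real span of the spaces~$D(\overline{O_1})$ with~$O_1 \subset O'$. By Theorem~\ref{thmaraki}, we must show that~$K'=D(\overline{O})$. If~$(a,S_a) \in \scG$ and~$gS_a$ is spacelike separated from~$\overline{O}$, then~$U(g)a \in D(gS_a) \subset K$. Therefore~$K' \subset D(\overline{O})$.

For the opposite inclusion, let~$O_1 \subset O'$. By~\eqref{duallocal} and the continuity of~$U$, it suffices to find arbitrarily small~$x$ such that~$\overline{O_1}+x$ is spacelike separated from~$\overline{O}$. Denote the lower and upper tips of~$O$ by~$a,b$ and those of~$O_1$ by~$a_1,b_1$. The vectors~$q_1:=b_1-a$ and~$q_2:=b-a_1$ are not in~$V_+$, whereas their sum is. We need that neither~$q_1+x$ nor~$q_2-x$ lies in~$\overline{V_+}$. If~$q_1 \notin \overline{V_+}$, we take~$x=te_0$ with small~$t>0$. If~$q_2 \notin \overline{V_+}$, we take~$x=-te_0$. In the remaining case, both vectors are null and~$q_1 \cdot q_2>0$. For~$x=t(q_1-q_2)$ we then obtain
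\[ (q_1+x)^2 = (q_2-x)^2 = -2t(1+t)\: q_1 \cdot q_2 < 0 \:. \qedhere \]
\end{proof}

\section{A Vector Localized on Both Sides of a Sphere} \label{secvector}
In this section, $O=\{|x^0|+|\V{x}|<1\}$ is the unit double cone. Since the mass is arbitrary, any other radius can be reduced to this case by a change of the unit of length.

\subsection{Tangent Wedges}
For a unit vector~$\V{n} \in \R^3$ and~$R>0$ we set
\begin{align*}
W(\V{n}) &:= \big\{ z \:\big|\: \V{n}\cdot\V{z}>1+|z^0| \big\} \subset O' \:, \\
S(\V{n},R) &:= \big\{ z \:\big|\: |z^0|+|\V{z}-(1+R)\,\V{n}| \leq R \big\} \:.
\end{align*}
The closed double cone~$S(\V{n},R)$ contains the point~$(0,\V{n})$, and its interior lies in the wedge~$W(\V{n})$. Every compact subset of~$W(\V{n})$ is contained in~$S(\V{n},R)$ for large~$R$.

We fix a unit vector~$\V{n}_0$ and let~$\scN$ be the set of unit vectors with~$|\V{n}\cdot\V{n}_0| \leq \frac{1}{2}$. Let~$B(z)$ be the closed Euclidean ball of radius~$\frac{1}{2}$ around~$z$. Setting~$z(\V{n}):=(0,10\,(\V{n}+\V{n}_0))$, we have
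\begin{equation} \label{balls}
B(0) \subset O \qquad \text{and} \qquad B\big(z(\V{n})\big) \subset W(\V{n}) \cap W(\V{n}_0) \quad \text{for~$\V{n} \in \scN$}\:.
\end{equation}
For a compact symmetric neighborhood~$\scU$ of the identity in~$G$, we introduce the compact sets
\[ \scU_0 := J(\scU^3) \cap \{x^0=0\} \qquad \text{and} \qquad \scC := \scU^2 \cup \scU_0 \:. \]
They shrink to the identity together with~$\scU$. We choose~$\scU$ so small that
\begin{equation} \label{small}
cz \in B(z) \qquad \text{for all~$c \in \scC\scC^{-1}$ and all~$|z| \leq 20$}\:.
\end{equation}

\begin{Lemma} \label{lemmadecomp}
Let~$F \in \scS$ with~$C(F) \subset \scU_0 \cap \{\V{x} \neq 0\}$. Then~$F$ is a finite sum of functions~$F_j \in \scS$ such that
\[ C(F_j) \subset \scU_0 \qquad \text{and} \qquad C(F_j)\,o_j \subset W(\V{n}_j) \]
for suitable points~$o_j \in \overline{O}$ and directions~$\V{n}_j \in \scN$.
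\end{Lemma}
\begin{proof}
Let~$g=((0,\V{x}),\Lambda) \in C(F)$. By~\eqref{small}, $0<|\V{x}| \leq \frac{1}{2}$. We write~$\Lambda=\Lambda_1\Lambda_2$ with a pure boost~$\Lambda_1$ and a rotation~$\Lambda_2$. Since space is three-dimensional, there is a unit vector~$\V{e}$ orthogonal both to~$\V{n}_0$ and to the velocity of the boost. We choose its sign such that~$\V{e}\cdot\V{x} \geq 0$. The point~$o:=\Lambda_2^{-1}(0,\V{e})$ lies in~$\overline{O}$, and
\[ go = (0,\V{x}+\V{e}) \qquad \text{with} \qquad |\V{x}+\V{e}|^2 \geq 1+|\V{x}|^2 > 1 \:. \]
Hence~$go \in W(\V{n})$ for~$\V{n}:=(\V{x}+\V{e})/|\V{x}+\V{e}|$. Moreover, $|\V{n}\cdot\V{n}_0| \leq |\V{x}| \leq \frac{1}{2}$. As the wedge is open, $g'o \in W(\V{n})$ for all~$g'$ near~$g$. A partition of unity for the Cauchy data gives the result.
\end{proof}

\subsection{The Generators}
We apply Proposition~\ref{prpfactor} to the above set~$\scU$ and put~$\delta_k:=2^{-k}\delta_0$. We define
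\[ \xi := \bigoplus_{k=1}^\infty \delta_k^{3/2}\, \rho_{\delta_k} \;\in\; \bigoplus_{k=1}^\infty \scH^{128} \:. \]
The sum converges by Proposition~\ref{prpfactor}~(iii). We refer to the summands of this space as the \emph{main summands}. For~$F \in \scS$, let~$\theta_k(F)$ be the vector~$\delta_k^{-3/2}\,\Theta_{\delta_k}F$, placed in the $k^\text{th}$ main summand. Then
\begin{equation} \label{theta}
\sigma\big(\theta_k(F),U(g)\xi\big) = F(g) \qquad \text{for all~$k$}\:.
\end{equation}
In particular, $\xi \neq 0$.

Let~$(\varphi_n)$ be a smooth Dirac sequence on~$G$ whose supports lie in~$\scU$ and shrink to the identity, and which satisfies~$\varphi_n(-x,\Lambda)=\varphi_n(x,\Lambda)$. Let~$\xi_n$ be the projection of~$\xi$ onto the first~$n$ main summands. We set
\[ \zeta_n := U(\varphi_n)\,\xi_n \qquad \text{and} \qquad F_n(g) := \sigma\big(\zeta_n,U(g)\xi\big) \:. \]
The~$\zeta_n$ are test vectors carried by~$\scU^2$, and they converge to~$\xi$. By Lemma~\ref{lemmasupport}, $F_n \in \scS$ and~$C(F_n) \subset \scU_0$. The function~$\hat{\varphi}_n$ is real-valued. Hence, by~\eqref{Uf}, both~$\zeta_n$ and~$U(0,\Lambda)\xi$ have real-valued components, and
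\[ F_n(0,\Lambda)=0 \qquad \text{for all~$\Lambda \in L$}\:. \]
Proposition~\ref{prpfactor}~(iv) now shows that, for fixed~$n$,
\begin{equation} \label{cheap}
\big\|\theta_k\big(F_n^{\delta_k}\big)\big\| \leq c(F_n)\: \delta_k^{1/2} \rightarrow 0 \qquad \text{as~$k \rightarrow \infty$}\:.
\end{equation}
Thus a small change of~$\zeta_n$ removes the Cauchy data of~$F_n$ near~$\V{x}=0$, which is the only place not covered by Lemma~\ref{lemmadecomp}.

For~$n=1,2,\ldots$ we make the following choices in turn. First we choose an index~$k(n,0)$ for which the norm in~\eqref{cheap} is less than~$1/n$, and we denote the corresponding function~$F_n^{\delta_k}$ by~$F_{n,0}$. Applying Lemma~\ref{lemmadecomp} to~$F_n-F_{n,0}$, we obtain
\begin{equation} \label{Fdecomp}
F_n = \sum_{j=0}^{l_n} F_{n,j} \qquad \text{with} \qquad C(F_{n,j})\,o_{n,j} \subset W(\V{n}_{n,j}) \quad \text{for~$j \geq 1$}\:.
\end{equation}
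Then we choose further indices~$k(n,1),\ldots,k(n,l_n)$. We arrange that~$k(n,j)>n$ for all~$j \geq 0$, and that all these indices, for all~$n$ and~$j$, are distinct. We set
\begin{align*}
y_{n,j} &:= \theta_{k(n,j)}(F_{n,j}) + \pi_{n,j} \qquad (1 \leq j \leq l_n) \:, \\
y_{n,0} &:= \zeta_n - \sum_{j=0}^{l_n} \theta_{k(n,j)}(F_{n,j}) + \pi_{n,0} \:.
\end{align*}
Here, for each pair~$(n,j)$, we have adjoined one more copy of~$\scH^{128}$, called an \emph{auxiliary summand}. The vector~$\pi_{n,j}$ lies in this summand and is equal to~$\varepsilon_n\,\rho_{\delta_1}$, where~$\varepsilon_n:=2^{-n}/(l_n+1)$. These small terms are needed only for regularity. Let~$H_0$ be the direct sum of all main and auxiliary summands. By construction,
\begin{equation} \label{converge}
\sum_{j=0}^{l_n} y_{n,j} = \zeta_n - \theta_{k(n,0)}(F_{n,0}) + \sum_{j=0}^{l_n} \pi_{n,j} \;\longrightarrow\; \xi \qquad \text{as~$n \rightarrow \infty$}\:.
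\end{equation}

We let~$\scG_0$ consist of the following generators and shapes:
\begin{itemize}[leftmargin=2.5em]
\item[(a)] The vector~$\xi$ has the shape~$\overline{O}$.
\item[(b)] All the vectors~$y_{n,0}$ have the shape~$S(\V{n}_0,R_0)$. Here~$R_0$ is so large that this set contains~$B(z(\V{n}))$ for all~$\V{n} \in \scN$.
\item[(c)] For~$j \geq 1$, the vector~$y_{n,j}$ has the shape~$S(\V{n}_{n,j},R_{n,j})$. Here~$R_{n,j}$ is so large that this set contains~$C(F_{n,j})\,o_{n,j}$ and~$B(z(\V{n}_{n,j}))$.
\end{itemize}
These choices are possible by~\eqref{balls} and~\eqref{Fdecomp}.

\subsection{Locality and Regularity}

\begin{Prp} \label{prplocal}
The pair~$(H_0,\scG_0)$ is a local system.
\end{Prp}
\begin{proof}
We verify~\eqref{local} for each pair of generators. By~\eqref{theta} and~\eqref{Fdecomp},
\[ \sigma\big(y_{n,0},U(g)\xi\big)=0 \qquad \text{and} \qquad \sigma\big(y_{n,j},U(g)\xi\big)=F_{n,j}(g) \quad \text{for~$j \geq 1$}\:. \]
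Suppose that~$F_{n,j}(g) \neq 0$. Then, by~\eqref{finitespeed} and~\eqref{sim}, the point~$g\,o_{n,j} \in g\overline{O}$ is causally related to a point of~$C(F_{n,j})\,o_{n,j}$, and the latter point lies in the shape of~$y_{n,j}$. This settles all pairs~$(y_{n,j},\xi)$.

Two different generators of type~(c) have their components in different summands. Their commutator function therefore vanishes identically.

The remaining pairs are~$(\xi,\xi)$, the pairs~$(y_{n,j},y_{n,j})$ and the pairs~$(y_{n,j},y_{n',0})$. For each such pair~$(a,b)$ there is a point~$z$ with~$|z| \leq 20$ such that~$B(z) \subset S_a \cap S_b$. Namely, $z=0$ for the first pair, and~$z=z(\V{n})$ with a suitable~$\V{n} \in \scN$ for the others. All generators are carried by~$\scC$. Hence, if~$\sigma(a,U(g)b) \neq 0$, Lemma~\ref{lemmasupport} gives~$g \sim c$ for some~$c \in \scC\scC^{-1}$. Then~$gz \in gS_b$ is causally related to~$cz$, and~$cz \in S_a$ by~\eqref{small}.
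\end{proof}

\begin{Prp} \label{prpregular}
The local system~$(H_0,\scG_0)$ is regular.
\end{Prp}

We prove this proposition in Appendix~\ref{appregular}.

\section{The Center of the Local Algebras} \label{seccenter}
We can now state and prove the main result.

\begin{Thm} \label{thmmain}
Let~$m>0$, and let~$I \subset (0,\infty)$ be a non-empty countable set. Then there is a Haag dual vacuum net~$\A$ on a separable Hilbert space, with mass gap~$m$, such that
\[ \A(O) \cap \A(O)' = \A(O) \cap \A(O') \neq \C\,1 \]
for every double cone~$O$ whose radius belongs to~$I$.
\end{Thm}
\begin{proof}
For each~$r \in I$, Section~\ref{secvector} provides a regular local system of mass~$m$ for the double cone~$O_r=\{|x^0|+|\V{x}|<r\}$. The direct sum of these systems is again local and regular. We extend it by Theorem~\ref{thmextension} and let~$\A$ be the net of Theorem~\ref{thmnet}.

Let~$\xi$ and~$y_{n,j}$ be the generators belonging to the radius~$r$. Since the extension is local, every generator lies in the dual space of its shape. Thus~$\xi \in D(\overline{O_r})$, and each~$y_{n,j}$ lies in~$D(\overline{O_1})$ for a double cone~$O_1 \subset O_r'$. By~\eqref{converge}, $\xi$ belongs to the closed real span of the latter spaces. Theorem~\ref{thmaraki} gives
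\[ \mathrm{W}(t\xi) \in \A(O_r) \cap \A(O_r') \qquad \text{for all~$t \in \R$}\:. \]
As~$\xi \neq 0$, these operators are not multiples of the identity for~$t \neq 0$. Covariance gives the result for all double cones of radius~$r$.
\end{proof}

\begin{Corollary} \label{corstates}
Let the radius of~$O$ belong to~$I$. Then the center of~$\A(O)$ has no minimal projections. Moreover, there is a one-parameter family of distinct pure normal states on~$\Lin(\Fock)$ which all agree with the vacuum on the algebra generated by~$\A(O)$ and~$\A(O')$.
\end{Corollary}
\begin{proof}
We may assume that~$O=O_r$. The generator of the group~$\mathrm{W}(t\xi)$ is a field operator and thus has no eigenvectors. A minimal projection of the center would project onto such eigenvectors. Next, $\mathrm{W}(t\xi)$ commutes with both~$\A(O)$ and~$\A(O')$. Hence the coherent vectors~$\mathrm{W}(t\xi)\,\Omega$ define the required states.
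\end{proof}

\section{Conclusions and Outlook} \label{secoutlook}
We have shown that the factor property of double cone algebras does not follow from Poincar\'e covariance, the spectrum condition, weak additivity, the time slice axiom and Haag duality. It can fail for a dense set of radii. According to Corollary~\ref{corstates}, joint measurements inside and outside a sphere then do not determine the state. There is no conflict with Landau's theorem, because the approximating vectors in~\eqref{converge} are sums of vectors localized in different wedges around the sphere.

The result has clear limits. Both parts of the construction use the infinite-dimensional internal space~$L^2(L)$. They give no information on theories with finitely many particle species, or on theories with the split property. We obtain weak additivity, but we have not shown that~$\A(O)$ is generated by the algebras of small double cones inside~$O$. Likewise, our method does not give the Bisognano--Wichmann property, under which a Haag dual net of real subspaces is determined by the representation of the Poincar\'e group (see~\cite[Section~3]{longo-morinelli}). Whether Haag duality together with one of these further conditions forces every double cone algebra to be a factor is not decided here. Theorem~\ref{thmmain} shows that some condition beyond those of Definition~\ref{defnet} is needed.

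\appendix
\section{Technical Proofs} \label{apptechnical}

\begin{proof}[Proof of Proposition~\ref{prpfactor}]
Let~$F \in \scS$ have the Cauchy data~$u_0=F|_{x^0=0}$ and~$u_1=\partial_0F|_{x^0=0}$. Writing~$\tilde{u}(\V{p},\Lambda)=\int u(\V{x},\Lambda)\, e^{-i\V{p}\cdot\V{x}}\, d^3\V{x}$, we set
\[ \Phi_F := \tilde{u}_1 - i\omega\,\tilde{u}_0 \:. \]
Comparing Cauchy data, one verifies that
\begin{equation} \label{FPhi}
F(x,\Lambda) = \im \int \overline{\Phi_F(p,\Lambda)}\: e^{ip\cdot x}\: d\mu(p) \:.
\end{equation}
Let~$\beta(x^0)$ be a smooth real function which is zero for~$x^0<-\tau$ and one for~$x^0>\tau$. Integration by parts shows that~$\Phi_F=\hat{f}$ for~$f:=(\Box+m^2)(\beta F)$. For small~$\tau$, the real test function~$f$ is supported in any given neighborhood of~$C(F)$.

We first factorize in the variable~$\Lambda$. We use an elementary version of the method of Dixmier and Malliavin~\cite{dixmier-malliavin}, treating one-parameter subgroups successively. Let~$X_1,\ldots,X_6$ be a basis of the Lie algebra of~$L$, acting on functions by
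\[ (X_i\Phi)(p,\Lambda) = \frac{d}{dt}\,\Phi\big(p,\Lambda e^{tX_i}\big)\Big|_{t=0} \:. \]
For a smooth function~$\phi$ of one variable and~$s>0$,
\[ \phi(0) = \frac{1}{s} \int_0^s \big( \phi(t) + (t-s)\,\phi'(t) \big)\: dt \:. \]
We apply this identity to~$\Phi$ in the direction~$X_1$, then to~$\Phi$ and~$X_1\Phi$ in the direction~$X_2$, and so on. For small~$s$, the map~$(t_1,\ldots,t_6) \mapsto e^{t_1X_1} \cdots e^{t_6X_6}$ is a diffeomorphism from a neighborhood of~$[0,s]^6$ onto its image. We thus obtain bounded real functions~$w_\alpha$, supported in the image of this cube, such that for all smooth~$\Phi$,
\begin{equation} \label{DM}
\Phi(p,\Lambda) = \sum_{\alpha \in \{0,1\}^6} \int_L w_\alpha(\Lambda^{-1}\Lambda')\: (X^\alpha\Phi)(p,\Lambda')\: d\Lambda' \:, \qquad X^\alpha := X_6^{\alpha_6} \cdots X_1^{\alpha_1} \:.
\end{equation}

Next we factorize in the momentum. The function~$E(p,\Lambda):=p \cdot \Lambda e_0$ satisfies~$E(\Lambda^{-1}p,\Lambda^{-1}\Lambda')=E(p,\Lambda')$. We introduce
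\[ h_0(\lambda) := \frac{2\,(1-\cos\lambda)}{\lambda^2} \:, \qquad h_1(\lambda) := \frac{1-h_0(\lambda)}{\lambda^2} \:, \]
so that~$h_0(\lambda)+\lambda^2h_1(\lambda)=1$. Both functions are even and entire of exponential type one. On the real axis they are real and bounded by a multiple of~$(1+|\lambda|)^{-2}$. By the Paley--Wiener theorem,
\[ h_b(\lambda) = \int_{-1}^1 \kappa_b(t)\, e^{it\lambda}\, dt \qquad (b=0,1) \]
with real integrable functions~$\kappa_b$. We label the $128$ components by the pairs~$(\alpha,b)$ and set
\[ (\rho_\delta)_{\alpha,b} := w_\alpha(\Lambda)\: h_b(\delta E) \:, \qquad (\Theta_\delta F)_{\alpha,b} := (\delta E)^{2b}\: X^\alpha \Phi_F \:. \]
Summing first over~$b$ and then using~\eqref{DM}, we find
\begin{align*}
\big\la \Theta_\delta F \,\big|\, U(x,\Lambda)\rho_\delta \big\ra &= \sum_\alpha \iint \overline{(X^\alpha\Phi_F)(p,\Lambda')}\: w_\alpha(\Lambda^{-1}\Lambda')\: e^{ip\cdot x}\: d\Lambda'\, d\mu(p) \\
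&= \int \overline{\Phi_F(p,\Lambda)}\: e^{ip\cdot x}\: d\mu(p) \:.
\end{align*}
Together with~\eqref{FPhi}, this gives the identity in~(i). The operators~$X^\alpha$ and~$E^2$ act on~$\hat{f}$ by applying real differential operators to~$f$. Hence~$\Theta_\delta F$ is a test vector carried by~$C(F)$.

The components of~$\rho_\delta$ are clearly real-valued. For~$f \in C^\infty_0(G,\R)$, formula~\eqref{Uf} shows that~$U(f)(\rho_\delta)_{\alpha,b}$ is the transform of the real test function
\[ (x,\Lambda') \mapsto \int_L d\Lambda \int_{-1}^1 dt\; f\big(x-\delta t\,\Lambda'e_0,\, \Lambda'\Lambda^{-1}\big)\: w_\alpha(\Lambda)\: \kappa_b(t) \:. \]
Its support lies in~$(\supp f)\,C$, where~$C:=\{(\delta t\,\Lambda e_0,\Lambda) \:|\: |t| \leq 1,\ \Lambda \in \supp w_\alpha\}$. We choose~$s$ and~$\delta_0 \leq 1$ so small that~$C \subset \scU$. Letting~$f$ run through a Dirac sequence, we see that~$\rho_\delta$ is carried by~$\scU$. This proves~(ii).

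For~$\Lambda$ in a compact set, the quotient~$E/\omega$ is bounded from above and below by positive constants. Moreover,
\begin{equation} \label{integral}
\int (1+\delta\omega)^{-4}\: d\mu \leq \frac{1}{2\pi^2} \int_0^\infty \frac{\lambda\: d\lambda}{(1+\delta\lambda)^4} = \frac{1}{12\pi^2\,\delta^2} \:.
\end{equation}
This gives~(iii), and in particular~$\rho_\delta \in \scH^{128}$.

Finally, assume that~$F(0,\Lambda)=0$, i.e.\ $u_0(\V{0},\Lambda)=0$, for all~$\Lambda$. The Cauchy data of~$F^\delta$ are~$\delta\,a_0(\V{x}/\delta,\Lambda)$ and~$a_1(\V{x}/\delta,\Lambda)$, where
\[ a_0(\V{y},\Lambda) := \delta^{-1}\,\chi(\V{y})\, u_0(\delta\V{y},\Lambda) \:, \qquad a_1(\V{y},\Lambda) := \chi(\V{y})\, u_1(\delta\V{y},\Lambda) \:. \]
These functions are supported in a fixed compact set, and each of their derivatives is bounded uniformly in~$\delta \leq 1$. Since
\[ \Phi_{F^\delta}(p,\Lambda) = \delta^3\, \big( \tilde{a}_1(\delta\V{p},\Lambda) - i\,\delta\omega\; \tilde{a}_0(\delta\V{p},\Lambda) \big) \]
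and~$\delta\omega \leq m+|\delta\V{p}|$, we obtain~$|X^\alpha\Phi_{F^\delta}| \leq c\,\delta^3\,(1+\delta\omega)^{-4}$, with~$c$ depending on~$F$ but not on~$\delta$. Hence the components of~$\Theta_\delta F^\delta$ are bounded by a multiple of~$\delta^3\,(1+\delta\omega)^{-2}$, and they vanish for~$\Lambda$ outside a fixed compact set. Now~\eqref{integral} gives~(iv).
\end{proof}

\section{Proof of Regularity of the Initial System} \label{appregular}
Here we prove Proposition~\ref{prpregular}. We fix~$\varepsilon>0$ and call a closed double cone \emph{small} if its diameter is less than~$\varepsilon$. Let~$\scV$ be the real span of the dual spaces of~$(H_0,\scG_0)$ for small double cones. We will show that~$\scV$ contains all test vectors of~$H_0$.

For a test vector~$v$, we introduce the commutator functions
\[ (\Gamma v)(g) := \sigma\big(v,U(g)\xi\big) \:, \qquad (\Gamma_{n,j}v)(g) := \sigma\big(v,U(g)y_{n,j}\big) \:. \]
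They belong to~$\scS$. We say that~$v$ has \emph{depth}~$N$ if its non-zero components lie in the main summands with~$k \leq N$ and in the auxiliary summands with~$n<N$. Since~$k(n,j)>n$, the definition of the generators shows that in this case, for all~$n \geq N$,
\begin{equation} \label{tail}
\Gamma_{n,j}v=0 \quad \text{for~$j \geq 1$}\:, \qquad (\Gamma_{n,0}v)(g) = \int_G \varphi_n(g')\: (\Gamma v)(gg')\: dg' \:.
\end{equation}

\begin{Step} \label{step1}
For every~$F \in \scS$ and every pair~$(n,j)$ there is a test vector~$\theta^{n,j}(F) \in \scV$ in the corresponding auxiliary summand such that~$\Gamma_{n,j}\,\theta^{n,j}(F)=F$, whereas all its other commutator functions vanish.
\end{Step}
\begin{proof}
We place the vector~$\varepsilon_n^{-1}\,\Theta_{\delta_1}F$ in the auxiliary summand of~$(n,j)$. Only the generator~$y_{n,j}$ has a component there. Thus the commutator functions are as claimed. Choose a point~$z$ in the shape of~$y_{n,j}$. By linearity and a partition of unity, we may assume that~$C(F)\,z$ lies in a small double cone~$S$. If~$F(g) \neq 0$, then~$gz$ is causally related to a point of~$S$, by~\eqref{finitespeed} and~\eqref{sim}. Hence~$\theta^{n,j}(F) \in D(S)$.
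\end{proof}

\begin{Step} \label{step2}
Every test vector~$v$ with~$\Gamma v=0$ lies in~$\scV$.
\end{Step}
\begin{proof}
Let~$v$ have depth~$N$. By~\eqref{tail}, $\Gamma_{n,j}v=0$ for~$n \geq N$. Therefore, all commutator functions of the vector
\[ v - \sum_{n<N} \sum_{j=0}^{l_n} \theta^{n,j}(\Gamma_{n,j}v) \]
vanish, so that it lies in every dual space. The subtracted terms are in~$\scV$ by Step~\ref{step1}.
\end{proof}

\begin{Step} \label{step3}
For every~$F \in \scS$ there is a test vector~$w \in \scV$ with~$\Gamma w=F$.
\end{Step}
\begin{proof}
The point~$z_0:=(0,\V{n}_0)$ lies in the shape of~$\xi$ and in the shape of every~$y_{n,0}$. By a partition of unity, we may assume that~$C(F)\,z_0$ lies in the interior of a small double cone~$S$. We choose~$N \geq 1$ so large that
\begin{equation} \label{margin}
C(F)\,(\supp\varphi_n)^{-1}z_0 \subset S \qquad \text{for all~$n \geq N$}\:,
\end{equation}
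and we set
\[ w := \theta_1(F) - \sum_{n<N} \sum_{j=0}^{l_n} \theta^{n,j}\big(\Gamma_{n,j}\,\theta_1(F)\big) \:. \]
This test vector has depth~$N$, and~$\Gamma w=F$ by~\eqref{theta}. By construction and by~\eqref{tail}, its only other commutator functions which can be non-zero are~$\Gamma_{n,0}w$ with~$n \geq N$.

If~$(\Gamma w)(g) \neq 0$, then~$gz_0$ is causally related to a point of~$C(F)\,z_0 \subset S$. If~$(\Gamma_{n,0}w)(g) \neq 0$, then~\eqref{tail} and~\eqref{finitespeed} give~$gg' \sim c$ for some~$g' \in \supp\varphi_n$ and~$c \in C(F)$. Hence~$gz_0$ is causally related to~$c\,(g')^{-1}z_0$, which lies in~$S$ by~\eqref{margin}. We conclude that~$w \in D(S)$.
\end{proof}

\begin{Step}
The space~$\scV$ is dense in~$H_0$.
\end{Step}
\begin{proof}
Let~$v$ be a test vector. Step~\ref{step3} gives a test vector~$w \in \scV$ with~$\Gamma w=\Gamma v$, and~$v-w \in \scV$ by Step~\ref{step2}. Thus~$\scV$ contains the dense set of test vectors.
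\end{proof}

\end{document}
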